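\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}\newcommand{\cR}{\mathcal R}
\newcommand{\gS}{\mathfrak S}\newcommand{\gm}{\mathfrak m}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\ol}{\overline}
\newcommand{\vk}{\varkappa}\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}\newcommand{\z}{\zeta}\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ramifications for the third order operator]
{Ramifications and the spectrum of multiplicity three for the third order
operator with periodic coefficients}
\author{Claude}
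\date{Autonomous unpublished manuscript}
\subjclass{47E05, 34L20, 34A55}
\keywords{third order periodic operator, ramifications, spectral asymptotics}

\begin{abstract}
We study the operator $i\partial^3+ip\partial+i\partial p+q$ with real
1-periodic coefficients, where $p$ and a primitive of $q$ are integrable.
We find the asymptotics of the ramifications of the multipliers in terms of
both coefficients, with uniform quadratic remainders. We characterize the high
energy distances between paired ramifications in the Sobolev and Gevrey
classes, and construct rough real coefficients having the multipliers of the
free operator. Furthermore, we bound the measure of the spectrum of
multiplicity three independently of $q$, with a constant optimal up to the
factor $\sqrt2$. This measure vanishes for all $q$ if and only if
$-\partial^2-p/2\ge0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

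This paper deals with the third order operator
\begin{equation}
H=i\partial^3+ip\partial+i\partial p+q
\end{equation}
on the real line. The coefficients are real and 1-periodic, and we assume only that
\begin{equation}
\sqrt3\,q=v',\qquad p,v\in L^1(\T),\qquad \int_0^1v\,dx=0,\qquad \T=\R/\Z .
\end{equation}
Thus $q$ may be a distribution, and every $q\in L^1(\T)$ with zero mean is
admitted. Put
$$
\psi=(p,v),\qquad \vk=\int_0^1|\psi|\,dx,\qquad u_\pm=p\pm\frac{iv}{\sqrt3},
\qquad \wh f_n=\int_0^1f e^{-2\pi inx}dx .
$$

The operator $H$ is the Lax operator of the bad Boussinesq equation on the
circle, see \cite{McK}. Its spectral theory for $p,q\in L^1(\T)$ is due to
Badanin and Korotyaev \cite{BK12,BK14}, and we begin with their setting.
Since $Hy=i(y''+u_-y)'+iu_+y'$, the equation $Hy=\la y$ is understood as the system
\begin{equation}\label{sys}
Y'=\begin{pmatrix}0&1&0\\-u_-&0&1\\-i\la&-u_+&0\end{pmatrix}Y,\qquad
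Y=\begin{pmatrix}y\\y'\\y^{[2]}\end{pmatrix},\qquad y^{[2]}=y''+u_-y,
\end{equation}
cf.\ \cite{MS}. Let $M(\la)$ be its monodromy matrix. It is entire, and $\det M=1$.
The eigenvalues $\tau_1,\tau_2,\tau_3$ of $M$ are the \emph{multipliers}, and
the zeros of the entire function
$$
\rho=(\tau_1-\tau_2)^2(\tau_1-\tau_3)^2(\tau_2-\tau_3)^2
$$
are the \emph{ramifications}. Zeros are always counted with multiplicity. Let
$$
\gS_3=\{\la\in\R:|\tau_1(\la)|=|\tau_2(\la)|=|\tau_3(\la)|=1\}.
$$
If $q\in L^1(\T)$, then $M$ is similar to the monodromy matrix of \cite{BK14}.
It is proved there that in this case $H$ is self-adjoint in $L^2(\R)$, its
spectrum is $\R$, and the multiplicity is three on $\gS_3$ and one elsewhere.

For $\psi=0$ the ramifications are double and lie at the points $i\nu_n^3$,
$n\in\Z$, where $\nu_s=2\pi s/\sqrt3$. The main theorem of \cite{BK12}
(Theorem~1.1 of the arXiv version) states that $\gS_3$ has finitely many bands
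and that the large ramifications in the upper half-plane satisfy
\begin{equation}\label{old}
r_n^\pm=i\nu_n^3-2i\nu_n\big(\wh p_0\mp|\wh p_n|+O(\eta_n)+O(n^{-1})\big),
\qquad \sum_{n\ge1}\frac{|\eta_n|^2}n<\infty .
\end{equation}
We strengthen both statements.

A \emph{weight} is an even sequence $\varpi=(\varpi_n)_{n\in\Z}$ such that
$1=\varpi_0\le\varpi_1\le\dots$ and $n^{-1}\log\varpi_n$ is nonincreasing for
$n\ge1$. Then $\varpi_{m+n}\le\varpi_m\varpi_n$. A weight is
\emph{subexponential} if $n^{-1}\log\varpi_n\to0$. Examples are $(1+|n|)^s$,
$s\ge0$, and $e^{a|n|^\theta}$, $a>0$, $0<\theta<1$.
Let $\ell^2_\varpi$ be the space of complex sequences, indexed by a subset of
$\Z$, with the norm $\|c\|_\varpi^2=\sum\varpi_n^2|c_n|^2$. Let $H^\varpi$
consist of the functions with $\|f\|_\varpi:=\|\wh f\,\|_\varpi<\infty$, and let
$\cH_\varpi$ be the space of real $\psi$ with $p,v\in H^\varpi$ and $\wh v_0=0$.
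Note that $\vk\le\|\psi\|_\varpi$. For $n\ge1$ put
$$
b_{\pm n}=\wh p_{\pm n}\mp\wh v_{\pm n}=\wh p_{\pm n}+\frac{i\wh q_{\pm n}}{\nu_n},
\qquad U_n=\{\z:|\z-\nu_n|<1\},\qquad \cD_n=\{i\z^3:\z\in U_n\}.
$$
The letters $C,C_0,C_1,c_0,\ve_0$ denote positive absolute constants. In
particular, they do not depend on the weight.

\begin{theorem}\label{T1}
Let $N\ge\max\{1,C_0\vk\}$ be an integer.

i) The function $\rho$ has two zeros $r_n^\pm$ in each domain $\cD_n$, $n\ge N$,
the conjugate zeros $\ol{r_n^\pm}$, and $4N-2$ zeros in the disc
$|\la|<\nu_{N-1/2}^3$. It has no others. The set $\gS_3$ lies in $(-N^3,N^3)$
and has at most $2N-1$ components.

ii) For all $n\ge N$ we have
\begin{equation}\label{main}
r_n^\pm=i\nu_n^3-2i\nu_n(\wh p_0+a_n)\pm\frac{4\pi in}3\sqrt{\beta_n\beta_{-n}},
\end{equation}
where the numbers $a_n,\beta_{\pm n}$, defined by \eqref{defab}, satisfy
\begin{equation}\label{L1}
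n\big(|a_n|+|\beta_n-b_n|+|\beta_{-n}-b_{-n}|\big)\le C\vk^2 .
\end{equation}
The left side of \eqref{L1} tends to zero as $n\to\infty$.

iii) If $\psi\in\cH_\varpi$, then $\big(n(\beta_n-b_n)\big)_{|n|\ge N}\in\ell^2_\varpi$ and
\begin{equation}\label{west}
|\beta_n-b_n|\le\frac{C\|\psi\|_\varpi^2}{|n|\,\varpi_n}\qquad\text{for all}\quad
|n|\ge\max\{1,C_0\|\psi\|_\varpi\}.
\end{equation}

iv) If $p,v$ belong to the Sobolev space $H^s(\T)$ for an integer $s\ge1$, then
$a_n=\sum_{l=2}^sA_ln^{-l}+O(n^{-s-1})$ with some $A_l$ independent of $n$.
\end{theorem}

\noindent{\bf Remark.} i) If $p,q\in L^1(\T)$, then $\wh v_n=o(n^{-1})$. Hence
$\beta_n\beta_{-n}$ is a product of two factors of the form $|\wh p_n|+o(n^{-1})$,
and one of its square roots has the same form. Thus, with a suitable labeling,
\begin{equation}\label{cor}
r_n^\pm=i\nu_n^3-2i\nu_n\wh p_0\pm\frac{4\pi in}3|\wh p_n|+o(1).
\end{equation}
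The proof of \eqref{old} in \cite{BK12} is written for $p,q\in L^2(\T)$. It
actually yields $\sum n|\eta_n|^2<\infty$, and $|\wh p_n|/\sqrt3$ in place of
$|\wh p_n|$, which agrees with \eqref{cor}. Even in this stronger form the
remainder $O(n\eta_n)+O(1)$ need not be bounded.

ii) The coefficient $q$ is absent from \eqref{old}. By \eqref{main}, it enters
the leading term of $r_n^+-r_n^-$ on the same footing as $p'$.

iii) The proofs of ii)--iv) are valid for complex $\psi$. So they also cover
the Lax operator $\partial^3+p\partial+\partial p+q$ of the good Boussinesq equation.

\medskip

Put $\gamma_n=r_n^+-r_n^-$. This complex number is defined up to sign. By
Theorem~\ref{T1}, $\psi\in\cH_\varpi$ implies $(\gamma_n/n)\in\ell^2_\varpi$.
Our second result shows that this is the only restriction on $\gamma_n$ at high
energy, and describes what the decay of $\gamma_n$ says about the coefficients.

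\begin{theorem}\label{T2}
Let $\varpi$ be a weight.

i) If $\varpi$ is subexponential, then any two of the conditions
$$
p\in H^\varpi,\qquad v\in H^\varpi,\qquad (\gamma_n/n)\in\ell^2_\varpi
$$
imply the third.

ii) Let $(g_n/n)_{n\ge1}\in\ell^2_\varpi$. Then the coefficients satisfying
$\gamma_n^2=g_n^2$ for all large $n$ are dense in $\cH_\varpi$. If
$\|(g_n/n)\|_\varpi\le\ve_0$, then some $\psi\in\cH_\varpi$ satisfies
$\gamma_n^2=g_n^2$ for all $n\ge1$.

iii) For each $c=(c_n)_{n\ge1}$ with $\|c\|_\varpi\le\ve_0$ there is
$\psi\in\cH_\varpi$ with $\beta_n=c_n$, $\beta_{-n}=0$, $n\ge1$, whose multipliers
coincide with those of $i\partial^3$ for all $\la\in\C$. In particular, this
coincidence occurs for some real $p,v\in L^2(\T)$, neither of which lies in any
$H^s(\T)$, $s>0$.
\end{theorem}

\noindent{\bf Remark.} i) Taking $g=0$ we see that the coefficients for which the
Riemann surface of the multipliers has finite genus are dense in the whole space
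$\cH_\varpi$.

ii) By iii), the ramifications alone determine neither the zero coefficients nor
the smoothness, in contrast to the self-adjoint Hill operator. This is a
self-adjoint analogue of Gasymov's complex potentials \cite{G}. Particular smooth
examples are suggested by the known homoclinic solutions of the bad Boussinesq
equation \cite{DHJW}.

\medskip

We turn to the size of $\gS_3$. Let $E_0$ be the lowest periodic eigenvalue of
the Hill operator $-\partial^2-p/2$, and put
$$
h=\tfrac43\max\{-E_0,0\},\qquad p_*=\max\{\operatorname{ess\,sup}p,0\}.
$$

\begin{theorem}\label{T3}
i) For every $q$ the Lebesgue measure of $\gS_3$ satisfies
\begin{equation}\label{meas}
|\gS_3|\le4\sqrt2\,h^{3/2},\qquad |\gS_3|\le4\,(2p_*/3)^{3/2}.
\end{equation}

ii) If $E_0\ge0$, then $\gS_3$ is a finite set for every $q$. If $E_0<0$, then
$\gS_3$ contains an interval for some real $q\in L^1(\T)$ with zero mean.
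\end{theorem}

\noindent{\bf Remark.} If $p>0$ is constant and $q=0$, then $h=2p/3$ and
$\gS_3=[-2h^{3/2},2h^{3/2}]$. So the second bound in \eqref{meas} is attained, and
the best constant in the first one lies in $[4,4\sqrt2]$. We do not know whether
it equals $4$. In \cite{BK12} the length of $\gS_3$ is found only in the limit of
small coefficients.

\medskip

Let us comment on related work. Later papers mostly treat the good Boussinesq
operator. For small $(p,q)\in H^1\times L^2$, Badanin and Korotyaev located its
ramifications by McKean's transformation \cite{BK24c}, obtained asymptotics of
the three-point eigenvalues with a quadratic remainder \cite{BK24b}, and stated a
local inverse theorem and the density of finite-band coefficients in a small ball
\cite{BK24a}. Perturbation determinants of that operator are applied to the
nonlinear equation at lower regularity in \cite{CS,HG}.

For the Hill operator the relation between gaps and smoothness is well understood,
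see \cite{MO,KM,DM,P}. The use of submultiplicative weights comes from
Kappeler--Mityagin \cite{KM}. Our $\beta_n$ are analogues of P\"oschel's adapted
Fourier coefficients \cite{P}, and in Sect.~5 we use his ideas of inverting the
map to these coefficients and of truncating the weight. Estimating the measure of
a spectrum through the derivative of a rotation number is an idea of Deift and
Simon \cite{DS}. In Sect.~6 we combine it with Krein's classification of
multipliers by an indefinite form, see \cite{YS}.

Sect.~2 reduces \eqref{sys} at high energy to a system with constant coefficients.
This replaces the expansion of the trace of $M$ used in \cite{BK12}.
The ramifications are counted in Sect.~3, and Sect.~4 completes the proof of
Theorem~\ref{T1}. Theorems~\ref{T2} and \ref{T3} are proved in Sect.~5 and 6.
One technical lemma is proved in the Appendix.

\section{Monodromy matrix}

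For real $\psi$ we use the Hermitian form
$[Y,\wt Y]=Y_3\ol{\wt Y_1}+Y_1\ol{\wt Y_3}-Y_2\ol{\wt Y_2}$ on $\C^3$. It has one
positive and two negative squares. If $y,\wt y$ are solutions with the spectral
parameters $\la,\mu$, we write $[y,\wt y]=[Y,\wt Y]$, and \eqref{sys} gives
\begin{equation}\label{green}
[y,\wt y]'=-i(\la-\ol\mu)\,y\ol{\wt y}.
\end{equation}
Taking $\mu=\ol\la$ we see that the multipliers at $\ol\la$ are
$1/\ol{\tau_j(\la)}$, and $\rho(\ol\la)=\ol{\rho(\la)}$. As in \cite{BK12},
\begin{equation}\label{S3}
\gS_3=\{\la\in\R:\rho(\la)\le0\}.
\end{equation}
Indeed, $\rho=\prod_{j<k}(\tau_j/\tau_k+\tau_k/\tau_j-2)$. On $\gS_3$ each factor is
nonpositive. At other real points we may assume $|\tau_1|=1\ne|\tau_2|$ and
$\tau_3=1/\ol\tau_2$. Then one factor is positive, and the other two are nonzero
and conjugate.

In the lemmas of Sect.~2--4 the coefficients may be complex. Let $\la=i\z^3$,
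$\om=e^{2\pi i/3}$, and
$$
S_n=\big\{\z:|\z|\ge1,\ |\arg\z|\le\pi/6,\ |\Re\z-\nu_n|\le\pi/\sqrt3\big\},\qquad n\ge0 .
$$
The images of these sets cover $\{\Im\la\ge0,\ |\la|\ge1\}$, and $\ol U_n$ lies in
the interior of $S_n$ for $n\ge1$. The substitution
$Y_l=\sum_{j=1}^3(\om^j\z)^{l-1}X_j$ turns \eqref{sys} into
\begin{equation}\label{X}
X'=(\z\Omega+\z^{-1}Q)X,\qquad \Omega=\operatorname{diag}(\om,\om^2,1),\qquad
Q_{jk}=-\tfrac13(\om^{-j}u_-+\om^{j+k}u_+).
\end{equation}
In particular,
\begin{equation}\label{Q}
Q_{11}-Q_{22}=\tfrac{2i}{\sqrt3}\,p,\qquad Q_{12}=\tfrac\om3(p-v),\qquad
Q_{21}=\tfrac{\om^2}3(p+v).
\end{equation}

Fix $n\ge0$ and $\z\in S_n$. The operator $Lf=f'-\z(\Omega f-f\Omega)$ acts on
periodic $3\times3$ matrix functions and multiplies the $m$-th Fourier coefficient
of $f_{jk}$ by $2\pi im-(\om^j-\om^k)\z$. Call the triples
$$
(j,k,m)=(1,1,0),\ (2,2,0),\ (3,3,0),\ (1,2,n),\ (2,1,-n)
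$$
\emph{resonant}, and let $\Pi$ be the projection that keeps only the resonant
coefficients. Direct multiplication shows that
\begin{equation}\label{mod}
\Pi(fK)=(\Pi f)K\qquad\text{if}\quad K=\Pi K .
\end{equation}
Let $G$ be the Fourier multiplier with the symbol
$g_{jk}(m)=(2\pi im-(\om^j-\om^k)\z)^{-1}$ on nonresonant triples and $g_{jk}(m)=0$
on resonant ones. Then $LG=GL=1-\Pi$ and $\Pi G=G\Pi=0$.

Matrices are measured by the Hilbert--Schmidt norm $|\cdot|$. We work with two pairs of
norms at once:
\begin{align*}
&\text{(a)}\quad \|f\|=\int_0^1|f|\,dx,&&\|f\|_*=\max|f|\quad\text{on }C(\T);\\
&\text{(b)}\quad \|f\|=\|f\|_\varpi,&&\|f\|_*=\sum\varpi_m|\wh f_m| .
\end{align*}
In both cases $\|fg\|,\|gf\|\le\|f\|\,\|g\|_*$ and $\|\Pi f\|\le C\|f\|$.

\begin{lemma}\label{LG}
In both cases $\|Gf\|_*\le C\|f\|$. Moreover,
\begin{equation}\label{g}
|g_{jk}(m)|\le\frac C{1+|m-m_0|}\quad\text{if $(j,k,m_0)$ is resonant},
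\end{equation}
and $|g_{jk}(m)|\le C(|\z|+|m|)^{-1}$ for the four remaining entries.
\end{lemma}

\begin{proof}
If $(j,k,m_0)$ is resonant, then $d=(\om^j-\om^k)\z-2\pi im_0$ satisfies
$|\Im d|\le\pi$, because $\om-\om^2=i\sqrt3$. This gives \eqref{g}. On this entry
$G$ is the periodic convolution with
$$
e^{2\pi im_0x}\Big(\frac{e^{dx}}{1-e^d}+\frac1d\Big),\qquad 0<x<1 .
$$
The singularity at $d=0$ is removable, so the kernel is bounded uniformly in the
strip $|\Im d|\le\pi$. For the remaining entries $d=(\om^j-\om^k)\z$ satisfies
$|\Re d|\ge|d|/2=\sqrt3|\z|/2$. This gives the bound for the symbol and shows that
the kernel $e^{dx}/(1-e^d)$ is uniformly bounded. The bounds for the kernels prove
case (a). The symbols are uniformly bounded in $\ell^2$, which proves case (b).
\end{proof}

\begin{lemma}\label{LN}
Let $R=\|\psi\|$, $\z\in S_n$ and $|\z|\ge C_0R$. Then there is a matrix function
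$$
K=\Pi K=\begin{pmatrix}K_1&K_+e^{2\pi inx}&0\\K_-e^{-2\pi inx}&K_2&0\\0&0&K_3\end{pmatrix},
$$
the same in the cases (a) and (b), such that $M(i\z^3)$ is similar to
$e^A\oplus e^{\mu_3}$, where
\begin{equation}\label{A}
A=\begin{pmatrix}\om\z-2\pi in+K_1/\z&K_+/\z\\K_-/\z&\om^2\z+K_2/\z\end{pmatrix},
\qquad \mu_3=\z+\frac{K_3}\z .
\end{equation}
The numbers $K_j,K_\pm$ are analytic in $(\z,\psi)$, and
\begin{equation}\label{K}
\|K-\Pi Q\|\le\frac{CR^2}{|\z|},\qquad
\Big\|K-\Pi Q-\frac{\Pi(QGQ)}\z\Big\|\le\frac{CR^3}{|\z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
On the ball $\|w\|_*\le\frac12$ consider the map
\begin{equation}\label{Phi}
\Phi(w)=\z^{-1}G\big(Q+Qw-w\,\Pi(Q+Qw)\big).
\end{equation}
By Lemma~\ref{LG}, its norm and its Lipschitz constant are at most $CR/|\z|$, which
is less than $\frac12$ for large $C_0$. So $\Phi$ has a unique fixed point $w$, and
$$
\|w\|_*\le CR/|\z|,\qquad \|w-\z^{-1}GQ\|_*\le CR^2/|\z|^2 .
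$$
It is analytic in $(\z,\psi)$, being a uniform limit of iterations. The ball of
case (b) lies in the ball of case (a), so the fixed points agree.
Put $W=1+w$ and $K=\Pi(QW)$. Then \eqref{K} holds.

The function $w$ is absolutely continuous and $\Pi w=0$. Hence $\Pi(wK)=0$ by
\eqref{mod}, and $w=\Phi(w)$ gives $\z Lw=QW-WK$. This means that the periodic
invertible substitution $X=WZ$ transforms \eqref{X} into $Z'=(\z\Omega+\z^{-1}K)Z$.
For $(e^{-2\pi inx}Z_1,Z_2,Z_3)$ we get the system with the constant matrix
$A\oplus\mu_3$.
\end{proof}

Below we increase $C_0$ finitely many times. This does not affect the constants $C$.

\section{Ramifications}

For $n\ge\max\{1,C_0\vk\}$ and $\z\in\ol U_n$ put
$$
P=\frac{\sqrt3}{2i}(K_1-K_2),\qquad B_+=3\om^2K_+,\qquad B_-=3\om K_-,
$$
\begin{equation}\label{Delta}
\Delta=\Big(\frac32\z(\z-\nu_n)+P\Big)^2-\frac13B_+B_- .
\end{equation}
The functions $P,B_\pm$ are bounded by $C\vk$. By \eqref{Q}, they become
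$\wh p_0$ and $b_{\pm n}$ if $K$ is replaced by $\Pi Q$.

\begin{lemma}\label{LR}
i) Let $\z\in S_n$ and $|\z|\ge C_0\vk$. Then some multiplier at $i\z^3$ has modulus
greater than $1$. If $\rho(i\z^3)=0$, then $n\ge1$ and $\z\in U_n$.

ii) For $n\ge\max\{1,C_0\vk\}$ the function $\rho(i\z^3)/\Delta(\z)$ is analytic and
does not vanish in $U_n$, and $\Delta$ has exactly two zeros there.
\end{lemma}

\begin{proof}
Let $\ve=\vk/|\z|\le1/C_0$. By \eqref{A}, the eigenvalues $\mu_1,\mu_2$ of $A$ can be
labeled so that
\begin{equation}\label{mu}
|\mu_1-\om\z+2\pi in|+|\mu_2-\om^2\z|+|\mu_3-\z|\le C\ve .
\end{equation}
The multipliers are $e^{\mu_j}$, and $\rho=\prod_{j<k}4\sinh^2\frac12(\mu_j-\mu_k)$.
For small $\ve$, estimate \eqref{mu} gives
$$
\Re\mu_3>\max\{0,\Re\mu_1,\Re\mu_2\},\qquad
|\mu_1-\mu_2-i\sqrt3(\z-\nu_n)|\le C\ve,
$$
and so $|\Im(\mu_1-\mu_2)|<2\pi$. Hence $\rho$ is $(\mu_1-\mu_2)^2$ times a nonzero
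factor. This factor is an entire function of the $\mu_j$, symmetric in
$\mu_1,\mu_2$, so it is analytic in $\z$. If $\rho=0$, then $|\z-\nu_n|\le C\ve<1$,
which proves i). Finally,
\begin{equation}\label{disc}
(\mu_1-\mu_2)^2=(A_{11}-A_{22})^2+4A_{12}A_{21}=-\frac{4\Delta}{3\z^2},
\end{equation}
and Rouch\'e's theorem on $\partial U_n$ shows that $\Delta$ has two zeros in $U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} i)]
Lemma~\ref{LR} and the identity $\rho(\ol\la)=\ol{\rho(\la)}$ describe all zeros in
$|\la|\ge\nu_{N-1/2}^3$ and give $\gS_3\subset(-N^3,N^3)$. They also show that for
the coefficients $s\psi$, $0\le s\le1$, there are no zeros on the circle
$|\la|=\nu_{N-1/2}^3$. So the number of zeros inside it is the same as for $s=0$,
namely $4N-2$. By \eqref{S3}, a component of $\gS_3$ is either an interval whose
ends are zeros of $\rho$, or a zero of even order. Thus there are at most $2N-1$
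components.
\end{proof}

\section{Asymptotics of the ramifications}

The functions $P,B_\pm$ depend on $\z$. The next lemma shows that the squared
difference of the zeros of $\Delta$ nevertheless has an exact analytic factorization.

\begin{lemma}\label{LF}
Let $F,F_\pm$ be analytic near the disc $|t|\le n$, and let $|F|\le\kappa$,
$|F_\pm|\le\delta$ in this disc, where $\delta\le\kappa\le c_0n$ and $c_0$ is small.
Then $(t+F)^2-F_+F_-$ has exactly two zeros in the disc. They have the form
$t_*\pm\sqrt{\phi_+\phi_-}$, where
\begin{equation}\label{fac}
|t_*|\le2\kappa,\qquad |t_*+F(t_*)|\le\frac{C\delta^2}n,\qquad
|\phi_\pm-F_\pm(0)|\le\frac{C\kappa\delta}n .
\end{equation}
If $F,F_\pm$ depend analytically on a parameter, then so do $t_*,\phi_\pm$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem there are two zeros $t^\pm$. They satisfy
$|t^\pm+F(t^\pm)|\le\delta$, so $|t^\pm|\le2\kappa$. The coefficients of
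$d(t)=(t-t^+)(t-t^-)$ are analytic in the parameter. Any $f$ analytic near the disc
can be written as $f=f^0+f^1t+d\wt f$ with constants $f^0,f^1$, where
$$
f^1=\frac1{2\pi i}\oint_{|s|=n}\frac{f(s)\,ds}{d(s)},\qquad
\wt f(t)=\frac1{2\pi i}\oint_{|s|=n}\frac{f(s)\,ds}{d(s)(s-t)} .
$$
If $|f|\le1$, then $|f^1|\le C/n$, $|\wt f(t)|\le C/n^2$ for $|t|\le n/2$, and
$|f^0-f(0)|\le C\kappa^2/n^2$.

Replace $F,F_\pm$ in $(t+F)^2-F_+F_-$ by these linear parts. We get a quadratic
polynomial divisible by $d$. It equals $(1+F^1)^2$ times
\begin{equation}\label{quad}
\xi^2-(f_++e_+\xi)(f_-+e_-\xi),
\end{equation}
where
$$
\xi=t-t_0,\qquad t_0=-\frac{F^0}{1+F^1},\qquad
f_\pm=\frac{F_\pm^0+F_\pm^1t_0}{1+F^1},\qquad e_\pm=\frac{F_\pm^1}{1+F^1}.
$$
Here $|e_\pm|\le C\delta/n$ and $|f_\pm-F_\pm(0)|\le C\kappa\delta/n$.
Let $c=1+\sqrt{1-e_+e_-}$, with the root close to $1$. Since $c+e_+e_-/c=2$, the
discriminant of \eqref{quad} is
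$$
4f_+f_-+(f_+e_--f_-e_+)^2=\Big(cf_++\frac{e_+^2f_-}c\Big)\Big(cf_-+\frac{e_-^2f_+}c\Big).
$$
So the zeros have the required form with
$$
t_*=t_0+\frac{f_+e_-+f_-e_+}{2(1-e_+e_-)},\qquad
\phi_\pm=\frac{cf_\pm+e_\pm^2f_\mp/c}{2(1-e_+e_-)} .
$$
These formulas and the identity
$t_*+F(t_*)=(1+F^1)(t_*-t_0)-\phi_+\phi_-\wt F(t_*)$ give \eqref{fac}.
\end{proof}

Introduce the remainders
$$
\sigma_n=\sup_{U_n}|P-\wh p_0|,\qquad \sigma_n'=\max_\pm\sup_{U_n}|B_\pm-b_{\pm n}| .
$$

\begin{lemma}\label{LE}
i) We have $n(\sigma_n+\sigma_n')\le C\vk^2$ and $n(\sigma_n+\sigma_n')\to0$.

ii) If $\|\psi\|_\varpi<\infty$, then $n\varpi_n\sigma_n'\le C\|\psi\|_\varpi^2$ for
$n\ge C_0\|\psi\|_\varpi$, and $(n\sigma_n')\in\ell^2_\varpi$.
\end{lemma}

\begin{proof}
The two uniform bounds are the first estimate \eqref{K} in the cases (a) and (b).
By the second estimate \eqref{K}, for the other claims it suffices to consider
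$\Pi(QGQ)$. The rest contributes $O(n^{-1})$ to $n(\sigma_n+\sigma_n')$ in case (a),
and $O(n^{-1}\varpi_n^{-1})$ to $n\sigma_n'$ in case (b).

i) We show that $\Pi(QGQ)\to0$ as $n\to\infty$, uniformly in $U_n$. The bilinear map
$(Q,\wt Q)\mapsto\Pi(QG\wt Q)$ is bounded on $L^1\times L^1$ uniformly in $n$ and
$\z$. So we may assume that $Q$ is a trigonometric polynomial. Then the
coefficients of $QGQ$ at the frequencies $\pm n$ vanish for large $n$. Next,
$$
\int_0^1(QGQ)_{jj}\,dx=\sum_{k,m}\wh Q_{jk}(-m)g_{kj}(m)\wh Q_{kj}(m).
$$
The terms with $k=j$ cancel, since $g_{jj}$ is odd. For $k\ne j$ and fixed $m$ we
have $g_{kj}(m)=O(n^{-1})$ by Lemma~\ref{LG}.

ii) The $n$-th coefficient of $(QGQ)_{12}$ is
$\sum_{k,m}\wh Q_{1k}(n-m)g_{k2}(m)\wh Q_{k2}(m)$, and Lemma~\ref{LG} gives
$|g_{k2}(m)|\le C(1+|m|)^{-1}+C(1+|n-m|)^{-1}$. So this coefficient is bounded,
uniformly in $U_n$, by
$$
C\sum_m\frac{V_{n-m}V_m}{1+|m|},\qquad V_m=|\wh\psi_m|+|\wh\psi_{-m}| .
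$$
This sequence lies in $\ell^2_\varpi$, because $V\in\ell^2_\varpi$ and
$\sum\varpi_mV_m/(1+|m|)<\infty$. The coefficient of $(QGQ)_{21}$ at $-n$ has the
same bound.
\end{proof}

The following lemma is proved in the Appendix.

\begin{lemma}\label{LP}
If $p,v\in H^s(\T)$ for an integer $s\ge1$, then
$P=\wh p_0+\sum_{l=1}^sP_l\z^{-l}+O(n^{-s-1})$ uniformly in $U_n$, where the $P_l$
do not depend on $n,\z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1} ii)--iv)]
Write $\nu=\nu_n$ and $\la=i\nu^3+2i\nu t$, so that $\z=\nu(1+2t/\nu^2)^{1/3}$.
The disc $|t|\le n$ is mapped into $U_n$. The function
$\chi=1+(\z-\nu)^2/(3\nu\z)$ satisfies
$$
\tfrac32\z(\z-\nu)\chi=t,\qquad \chi\ne0,\qquad |\chi-1|\le C|t|^2n^{-4}
$$
in this disc. Hence $\chi^2\Delta=(t+F)^2-F_+F_-$ with $F=\chi P$ and
$F_\pm=\chi B_\pm/\sqrt3$. Apply Lemma~\ref{LF} and define
\begin{equation}\label{defab}
a_n=-t_*-\wh p_0,\qquad \beta_{\pm n}=\sqrt3\,\phi_\pm .
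\end{equation}
These numbers are analytic in $\psi$, and Lemma~\ref{LR} ii) gives \eqref{main}.
We can take $\kappa\le C\vk$ and $\delta\le C\delta_n$, where
$\delta_n=|b_n|+|b_{-n}|+\sigma_n'\le C\vk$. Then \eqref{fac} yields
$$
|a_n|\le\sigma_n+\frac{C\vk^3}{n^4}+\frac{C\delta_n^2}n,\qquad
|\beta_{\pm n}-b_{\pm n}|\le\sigma_n'+\frac{C\vk\delta_n}n .
$$
We have $\delta_n\to0$ by the Riemann--Lebesgue lemma, so ii) follows from
Lemma~\ref{LE} i). If $\psi\in\cH_\varpi$, then Lemma~\ref{LE} ii) gives
$(\delta_n)\in\ell^2_\varpi$ and $\varpi_n\delta_n\le C\|\psi\|_\varpi$ for
$n\ge C_0\|\psi\|_\varpi$. This implies iii).

In case iv) we have $\delta_n=O(n^{-s})$. By \eqref{fac} and Lemma~\ref{LP},
$$
t_*+\mathcal F(t_*,\nu^{-1})=O(n^{-s-1}),\qquad
\mathcal F(t,\nu^{-1})=\chi\Big(\wh p_0+\sum_{l=1}^sP_l\z^{-l}\Big).
$$
The function $\mathcal F$ is analytic near $(-\wh p_0,0)$, $\mathcal F(t,0)=\wh p_0$,
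and $t_*\to-\wh p_0$. By the implicit function theorem, $t_*$ equals an analytic
function of $n^{-1}$ up to $O(n^{-s-1})$. The terms of order $0$ and $1$ in $a_n$
vanish, since $na_n\to0$.
\end{proof}

\section{Coefficients with prescribed ramification gaps}

From now on $\psi$ is real unless stated otherwise. Put $b_0=\wh p_0$. Since
$b_n=\wh p_n-\wh v_n$ and $\ol{b_{-n}}=\wh p_n+\wh v_n$ for $n\ge1$, the map
$\psi\mapsto b(\psi)=(b_n)_{n\in\Z}$ is a real-linear isometry of $\cH_\varpi$
\emph{onto} the space of sequences in $\ell^2_\varpi$ with real $b_0$. So the reality
of the coefficients imposes no relation between $b_n$ and $b_{-n}$.

\begin{lemma}\label{LI}
Let $R>0$, and let $N\ge\max\{1,C_1R^2\}$ be an integer. Let $\psi\in\cH_\varpi$ and
$c=(c_n)_{|n|\ge N}$ satisfy $\|\psi\|_\varpi,\|c\|_\varpi\le R$. Then there is
$\wt\psi\in\cH_\varpi$ with $\|\wt\psi\|_\varpi\le3R$ such that
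$$
b_n(\wt\psi)=b_n(\psi)\quad(|n|<N),\qquad \beta_n(\wt\psi)=c_n\quad(|n|\ge N),
$$
\begin{equation}\label{close}
\|\wt\psi-\psi\|_\varpi\le2\big\|(c_n-\beta_n(\psi))_{|n|\ge N}\big\|_\varpi .
\end{equation}
\end{lemma}

\begin{proof}
For large $C_1$ we have $N\ge\sqrt{C_1}R\ge4C_0R$. So the map
$\Theta=(\beta_n-b_n)_{|n|\ge N}$ is defined on the complex ball of radius $4R$.
Its components are analytic, and \eqref{west} gives
$\|\Theta\|_\varpi\le CR^2N^{-1/2}\le R/2$ there. By Cauchy's estimate, $\Theta$ is
Lipschitz with the constant $\frac12$ on the ball of radius $3R$. The required
equations are
$$
b_n(\wt\psi)=b_n(\psi)\quad(|n|<N),\qquad b_n(\wt\psi)=c_n-\Theta_n(\wt\psi)\quad(|n|\ge N).
$$
Since $b$ is an isometry, this is the fixed point problem for a contraction of the
closed ball of radius $3R$ in $\cH_\varpi$. For $|n|\ge N$ the solution satisfies
$b_n(\wt\psi-\psi)=c_n-\beta_n(\psi)+\Theta_n(\psi)-\Theta_n(\wt\psi)$, which gives
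\eqref{close}.
\end{proof}

\begin{lemma}\label{L0}
Let $C_0\vk\le1$, $\wh p_0=0$, and $\gamma_n=0$ for all $n\ge1$. Then the multipliers
coincide with those of $i\partial^3$.
\end{lemma}

\begin{proof}
Let $\cR$ be the normalization of the curve $\det(M(\la)-\tau)=0$. It is a
three-sheeted branched covering of the $\la$-plane. In each $U_n$ the function
$\Delta$ has one double zero. By \eqref{disc}, the multipliers are analytic in
$\cD_n$, and by symmetry also in the conjugate domain. Theorem~\ref{T1} i) with
$N=1$ leaves only two further zeros of $\rho$. A cycle of $l$ sheets contributes
$l-1$ to the total branching and at least $l-1$ to the order of the zero of $\rho$.
So the total branching over $\C$ is at most $2$.

By \eqref{mu} and the symmetry, the multipliers are $e^{\z_j}(1+o(1))$ as
$\la\to\infty$, where $\z_j$ are the three roots of $i\z^3=\la$. On the circles
$|\la|=\nu_{n+1/2}^3$ the ratios $e^{\z_j-\z_k}$, $j\ne k$, are bounded away from $1$.
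So continuation along a large circle permutes the multipliers cyclically. Hence
$\cR$ is connected and is compactified by one point, with branching $2$ and local
parameter $1/\z$. The Riemann--Hurwitz formula shows that the genus is $0$.

Thus $\cR\cong\C$, and $\la$ is a cubic polynomial in the coordinate $k$ on $\cR$.
The function $\tau$ is entire, nonconstant, zero-free and of exponential type, so
after an affine change $\tau=e^{ik}$. For a suitable choice of the root $\z$ near
infinity, $e^{ik-\z}\to1$ along a sequence of the above circles. Then the meromorphic
function $ik-\z$ has no pole at infinity, and its limit lies in $2\pi i\Z$. After a
shift of $k$ by an element of $2\pi\Z$ we get $\z=ik+O(k^{-1})$, that is,
$\la=k^3+\alpha_1k+\alpha_0$.

This polynomial takes equal values at $k_n\pm\pi n$ if $3k_n^2=-\pi^2n^2-\alpha_1$.
The common value is a zero of $\rho$, and for $\Im k_n>0$ it equals
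$$
\alpha_0+\tfrac13k_n(8\pi^2n^2+2\alpha_1)=i\nu_n^3+i\alpha_1\nu_n+\alpha_0+O(n^{-1}).
$$
But $r_n^\pm=i\nu_n^3+o(1)$ by Theorem~\ref{T1} ii). Therefore $\alpha_1=\alpha_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Formula \eqref{main} gives
\begin{equation}\label{gam}
\gamma_n^2=(8\pi in/3)^2\beta_n\beta_{-n}.
\end{equation}

i) The first two conditions imply the third by Theorem~\ref{T1} iii). Assume the
third condition and one of the first two. By \eqref{gam},
$\min_\pm|\beta_{\pm n}|\le|\gamma_n|/n$. Since $p,v$ are real, we also have
$\big||\wh p_n|-|\wh v_n|\big|\le\min_\pm|b_{\pm n}|$. So for $n\ge\max\{1,C_0\vk\}$
\begin{equation}\label{boot}
|\wh\psi_{\pm n}|\le d_n+\max_\pm|\beta_{\pm n}-b_{\pm n}|,\qquad
d_n=\frac{|\gamma_n|}n+2\min\{|\wh p_n|,|\wh v_n|\},
\end{equation}
and $d\in\ell^2_\varpi$. Together with \eqref{L1} this gives $\psi\in L^2$.

Put $R=3\|\psi\|_{L^2}+2\|d\|_\varpi+2$. Choose an integer $N\ge C_0R$ such that
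$\sum_{|n|\ge N}(CR^2/n)^2\le1$, with $C$ from \eqref{west}. For $s\ge1$ the sequence
$\varpi^{(s)}_n=\min\{\varpi_n,e^{|n|/N},s\}$ is a bounded weight. The function
$J(s)=\|\psi\|_{\varpi^{(s)}}$ is finite and continuous, and $J(1)<R$.
Suppose that $J(s)\le R$. Use $\varpi^{(s)}_n\le3$ for $|n|<N$. For $|n|\ge N$ use
\eqref{boot} and then \eqref{west} with the weight $\varpi^{(s)}$. We obtain
$$
J(s)\le3\|\psi\|_{L^2}+2\|d\|_\varpi+1=R-1 .
$$
By continuity $J(s)<R$ for all $s$. Let $s\to\infty$. Since $\varpi_n\le e^{|n|/N}$
for large $|n|$, we get $\psi\in\cH_\varpi$.

ii) Put $c_{\pm n}=3g_n/(8\pi in)$. Given $\psi\in\cH_\varpi$, fix
$R>\|\psi\|_\varpi+\|c\|_\varpi$ and apply Lemma~\ref{LI}. By \eqref{gam},
$\gamma_n^2(\wt\psi)=g_n^2$ for $n\ge N$. The right side of \eqref{close} tends to $0$
as $N\to\infty$, which proves the density. For the second claim take $\psi=0$, $N=1$
and $R=\ve_0:=C_1^{-1/2}$.

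iii) Put $c_{-n}=0$ for $n\ge1$, and apply Lemma~\ref{LI} with $\psi=0$, $N=1$,
$R=\ve_0$. By \eqref{gam}, the resulting coefficients satisfy the assumptions of
Lemma~\ref{L0}. For the last claim take $\varpi\equiv1$ and $c$ such that
$\sum n^{2s}|c_n|^2=\infty$ for all $s>0$. If $p$ or $v$ belonged to $H^s(\T)$, then
both would, by i). This contradicts Theorem~\ref{T1} iii).
\end{proof}

\section{The spectrum of multiplicity three}

Call a vector $Y$ \emph{positive} if $[Y,Y]>0$. By \eqref{green}, $M(\la)$ preserves
the form for real $\la$. By \eqref{S3} and Theorem~\ref{T1} i), the open set
$\gS=\{\la\in\R:\rho(\la)<0\}$ differs from $\gS_3$ by a finite set.

For $\la\in\gS$ the multipliers are distinct and unimodular. So the eigenvectors are
mutually orthogonal with respect to the form, and exactly one of them is positive.
Let $y_\la$ be the corresponding solution, normalized by $[y_\la,y_\la]=1$. It has no
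zeros, since at a zero the form would equal $-|y_\la'|^2$. We fix the phase by
$y_\la(0)>0$. Then $y_\la,y_\la',y_\la^{[2]}$ depend continuously on $\la\in\gS$. Put
$$
a=|y_\la|,\qquad \gm_\la=\frac{y_\la'}{y_\la}=\alpha+i\theta,\qquad
k(\la)=\int_0^1\theta\,dx .
$$
The real functions $a,\alpha,\theta$ are periodic, $a'=\alpha a$, and the multiplier
of $y_\la$ is $e^{ik(\la)}$.

\begin{lemma}\label{LK}
The function $k$ is strictly decreasing on the whole set $\gS$, and
\begin{equation}\label{ric}
k'(\la)=-\int_0^1a^2dx,\qquad 2\alpha'+\alpha^2+2p=a^{-2}+3\theta^2 .
\end{equation}
\end{lemma}

\begin{proof}
The normalization means that $2\Re(y_\la^{[2]}/y_\la)=a^{-2}+|\gm_\la|^2$. So the real
part of the identity $\gm_\la'=y_\la^{[2]}/y_\la-u_--\gm_\la^2$ is the second formula
in \eqref{ric}. For $\la,\mu\in\gS$ the function
$Z=[y_\la,y_\mu]/(y_\la\ol y_\mu)$ is periodic, and the normalization gives
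$$
2\Re Z=|y_\la|^{-2}+|y_\mu|^{-2}+|\gm_\la-\gm_\mu|^2>0 .
$$
Hence $\int_0^1Z'/Z\,dx=0$. By \eqref{green}, $Z'/Z+\gm_\la+\ol\gm_\mu=-i(\la-\mu)/Z$.
Integrating and taking the imaginary part, we obtain
$$
k(\la)-k(\mu)=-(\la-\mu)\int_0^1\Re\frac1Z\,dx .
$$
The integral is positive, and it tends to $\int_0^1a^2dx$ as $\mu\to\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
i) Integrals without limits are taken in $x$ over $(0,1)$. By Lemma~\ref{LK},
\begin{equation}\label{change}
|\gS_3|=\int_{k(\gS)}\frac{dk}{|k'|},\qquad |k'|=\int a^2 .
\end{equation}
Multiply the second identity \eqref{ric} by $a$ and integrate by parts. With
$f=\sqrt a$, the variational principle for $E_0$ gives
\begin{equation}\label{key}
\int a^{-1}+3\int a\theta^2=\int(2pf^2-4f'^2)\le3h\int a .
\end{equation}
If $h=0$, this is impossible, so $\gS=\emptyset$ and $\gS_3$ is finite.

Let $h>0$ and put $\xi=(\int a\int a^{-1})^{-1}$. The Cauchy--Schwarz inequality gives
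$$
0<\xi\le1,\qquad \Big(\int a\Big)^2\le|k'|,\qquad k^2\le\int a\theta^2\int a^{-1}.
$$
Dividing \eqref{key} by $\int a$, we get $(\xi|k'|)^{-1}+3\xi k^2\le3h$. Therefore
$$
\frac1{|k'|}\le3\max_{0<\xi\le1}(h\xi-k^2\xi^2)=
\begin{cases}3(h-k^2),&k^2\le h/2,\\ 3h^2/(4k^2),&k^2>h/2 .\end{cases}
$$
The integral of the right side over $k\in\R$ equals $4\sqrt2h^{3/2}$, and
\eqref{change} gives the first bound \eqref{meas}.

Now let $p_*<\infty$. Multiplying the second identity \eqref{ric} by $a^2$ and
integrating, we get $1=\int(2p|y_\la|^2-3|y_\la'|^2)$. Let $c(k,\eta)$ be the
coefficients of $y_\la/\|y_\la\|_{L^2(0,1)}$ in the orthonormal basis $e^{i\eta x}$,
$\eta\in k+2\pi\Z$, where $k=k(\la)$. Then
$$
\frac1{|k'|}\le\sum_{\eta\in k+2\pi\Z}(2p_*-3\eta^2)_+\,|c(k,\eta)|^2 .
$$
If $\la\ne\mu$ and $k(\la)-k(\mu)\in2\pi\Z$, then $[y_\la,y_\mu]$ is periodic, so
$\int y_\la\ol y_\mu=0$ by \eqref{green}. By Bessel's inequality, for fixed $\eta$ the
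sum of $|c(k,\eta)|^2$ over $k\in k(\gS)\cap(\eta+2\pi\Z)$ is at most $1$. Thus
\eqref{change} yields
$$
|\gS_3|\le\int_\R(2p_*-3\eta^2)_+\,d\eta=4(2p_*/3)^{3/2}.
$$

ii) The case $E_0\ge0$ was settled above. Let $E_0<0$. Let $f>0$ be the periodic
eigenfunction for $E_0$, scaled so that $f^{-4}<3h$. Put
$$
a=f^2,\qquad \alpha=\frac{2f'}f,\qquad \theta=\Big(h-\frac1{3a^2}\Big)^{1/2},\qquad
y=a\exp\Big(i\int_0^x\theta\,ds\Big).
$$
Both sides of the second identity \eqref{ric} equal $3h$. Hence
$$
\frac{y''+py}y=\frac12(a^{-2}+\alpha^2+\theta^2)+i(\theta'+2\alpha\theta).
$$
This function is periodic and absolutely continuous, and
$2\Re\big((y''+py)\ol y\big)-|y'|^2=1$. Differentiating the last identity, we see that
the periodic integrable function $i\big((y''+py)'+py'\big)/y$ is real. Write it as
$\la_0-q$ with $\int q=0$. For this $q$ we have $Hy=\la_0y$ and $[y,y]=1$. So
$M(\la_0)$ has a positive eigenvector, with some eigenvalue $\tau$.

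If $\la$ is real and $M(\la)$ has a positive eigenvector, then its orthogonal
complement is invariant and negative definite. So $M(\la)$ is diagonalizable and
$\la\in\gS_3$. It remains to show that a positive eigenvector exists for all real
$\la$ near $\la_0$.

Let $\mathcal E$ be the eigenspace of $M(\la_0)$ for $\tau$. Its spectral projection
$\mathcal P$ is orthogonal with respect to the form. For $Y,\wt Y\in\mathcal E$ let
$\langle Y,\wt Y\rangle$ be the scalar product in $L^2(0,1)$ of the solutions with
these initial data. Integrating \eqref{green} with $\mu=\la_0$ and differentiating in
$\la$ at $\la_0$, we get
$$
[BY,\wt Y]=\langle Y,\wt Y\rangle,\qquad
B=i\ol\tau\,\mathcal P\,\partial_\la M(\la_0)\big|_{\mathcal E}.
$$
So $B$ is invertible, and $B^{-1}$ represents the form with respect to
$\langle\cdot,\cdot\rangle$. The form has exactly one positive square on $\mathcal E$.
Hence $B$ has a simple positive eigenvalue, whose eigenvector is positive. A simple
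eigenvalue of the first order perturbation of a semisimple eigenvalue gives an
analytic branch of eigenvectors \cite[Ch.~II, \S2.3]{Ka}. Thus this vector is the limit
of eigenvectors of $M(\la)$ as $\la\to\la_0$, and they are positive for $\la$ near
$\la_0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{LP}]
We construct an approximate solution of $\z Lw=QW-WK$. Put $w_0=1$, and let $w_1$ be
diagonal. For $l=0,\dots,s-1$ solve successively
\begin{equation}\label{rec}
w_{l+1}'-(\Omega w_{l+2}-w_{l+2}\Omega)=Qw_l-\sum_{j=0}^lw_{l-j}K^{(j)},
\end{equation}
where $K^{(l)}$ is the diagonal part of $\int_0^1Qw_l\,dx$. The diagonal part of
\eqref{rec} determines the diagonal of $w_{l+1}$ as a periodic function with zero mean.
The off-diagonal part determines the off-diagonal entries of $w_{l+2}$. Let the
diagonal of $w_{s+1}$ be zero. By induction, $w_l\in H^{s+2-l}(\T)$ for $1\le l\le s+1$.
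These functions do not depend on $n,\z$. Put
$$
\wt w=\sum_{l=1}^{s+1}\z^{-l}w_l,\qquad \wt W=1+\wt w,\qquad
\wt K=\sum_{l=0}^{s-1}\z^{-l}K^{(l)} .
$$
All estimates below are uniform in $\z\in U_n$. By \eqref{rec},
\begin{equation}\label{app}
\z L\wt w=Q\wt W-\wt W\wt K+O(n^{-s})\qquad\text{in }L^1(\T).
\end{equation}
The diagonal of $w_l$ has zero mean, and the coefficients of $w_l$ at $\pm n$ are
$O(n^{l-s-2})$. So $\Pi\wt w=O(n^{-s-2})$. The operator $L$ commutes with $\Pi$, and its
symbol on the resonant triples is bounded by $\sqrt3$. Applying $\Pi$ to \eqref{app}
and using \eqref{mod}, we get $\Pi(Q\wt W)=\wt K+O(n^{-s})$. Applying $\z^{-1}G$ to
\eqref{app}, we then get
$$
\wt w=\Phi(\wt w)+O(n^{-s-1})\qquad\text{in }C(\T),
$$
where $\Phi$ is the contraction \eqref{Phi}. Since $\wt w=O(n^{-1})$, this implies
$w=\wt w+O(n^{-s-1})$. Hence $K_j=\int_0^1(Q\wt W)_{jj}\,dx+O(n^{-s-1})$, which gives the
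expansion of $P$.
\end{proof}

\begin{thebibliography}{DHJW}
\footnotesize

\bibitem[BK12]{BK12} A.~Badanin, E.~Korotyaev, Spectral asymptotics for the third order
operator with periodic coefficients, J. Differential Equations 253 (2012), 3113--3146;
arXiv:1112.4973.

\bibitem[BK14]{BK14} A.~Badanin, E.~Korotyaev, A third order operator with periodic
coefficients on the real line, St. Petersburg Math. J. 25 (2014), 713--734.

\bibitem[BK24a]{BK24a} A.~Badanin, E.~Korotyaev, Inverse problem for the $L$-operator in
the Lax pair of the Boussinesq equation on the circle, Funktsional. Anal. i Prilozhen.
58:3 (2024), 140--144; arXiv:2408.01873.

\bibitem[BK24b]{BK24b} A.~Badanin, E.~Korotyaev, Asymptotics of the divisor for the good
Boussinesq equation, arXiv:2409.10988.

\bibitem[BK24c]{BK24c} A.~Badanin, E.~Korotyaev, McKean's transformation for 3-rd order
operators, Zap. Nauchn. Sem. POMI 533 (2024), 44--54; arXiv:2406.09668.

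\bibitem[CS]{CS} M.~Chen, M.~Shan, Endpoint well-posedness for the Boussinesq equation,
arXiv:2610.34793.

\bibitem[DHJW]{DHJW} Z.~Dai, J.~Huang, M.~Jiang, S.~Wang, Homoclinic orbits and periodic
solitons for Boussinesq equation with even constraint, Chaos Solitons Fractals 26 (2005),
1189--1194.

\bibitem[DS]{DS} P.~Deift, B.~Simon, Almost periodic Schr\"odinger operators III,
Comm. Math. Phys. 90 (1983), 389--411.

\bibitem[DM]{DM} P.~Djakov, B.~Mityagin, Instability zones of periodic 1-dimensional
Schr\"odinger and Dirac operators, Russian Math. Surveys 61 (2006), 663--766.

\bibitem[G]{G} M.~G.~Gasymov, Spectral analysis of a class of second-order
non-self-adjoint differential operators, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem[HG]{HG} B.~Harrop-Griffiths, On the long wave limit of the good Boussinesq
equation, arXiv:2610.24831.

\bibitem[KM]{KM} T.~Kappeler, B.~Mityagin, Estimates for periodic and Dirichlet
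eigenvalues of the Schr\"odinger operator, SIAM J. Math. Anal. 33 (2001), 113--152.

\bibitem[Ka]{Ka} T.~Kato, Perturbation theory for linear operators, Springer, 1966.

\bibitem[MO]{MO} V.~A.~Marchenko, I.~V.~Ostrovskii, A characterization of the spectrum of
Hill's operator, Math. USSR Sb. 26 (1975), 493--554.

\bibitem[McK]{McK} H.~P.~McKean, Boussinesq's equation on the circle, Comm. Pure Appl.
Math. 34 (1981), 599--691.

\bibitem[MS]{MS} K.~A.~Mirzoev, A.~A.~Shkalikov, Ordinary differential operators of odd
order with distribution coefficients, arXiv:1912.03660.

\bibitem[P]{P} J.~P\"oschel, Hill's potentials in weighted Sobolev spaces and their
spectral gaps, Math. Ann. 349 (2011), 433--458.

\bibitem[YS]{YS} V.~A.~Yakubovich, V.~M.~Starzhinskii, Linear differential equations with
periodic coefficients, Wiley, 1975.

\end{thebibliography}
\end{document}
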